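\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Inv}{\mathit{Inv}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lag}{\operatorname{lag}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\eps}{\varepsilon}

\title{Expected Reachability-Time Games:\\ A Short Proof of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an expected reachability-time game two players race to move in a probabilistic timed automaton. One wants to reach a target quickly on average, and the other wants to delay this. Forejt, Kwiatkowska, Norman and Trivedi proved that comparing the upper or the lower value of such a game with a rational bound is in NEXPTIME $\cap$ co-NEXPTIME. We give a short, self-contained proof. It rests on a one-sided Lipschitz inequality on each clock region, which is preserved both by a step of the game and by limits. This inequality replaces the quasi-simple functions and the approximation argument of the original proof, and it handles both values at once.
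\end{abstract}

\section{Introduction}

Games on timed automata~\cite{AD94} model a controller, called Min, that operates in real time against an environment, called Max. Adding discrete probabilistic branching~\cite{KNSS02} allows the model to include faults and randomised protocols. A natural measure of a controller is then the expected time it needs to reach a target.

Forejt, Kwiatkowska, Norman and Trivedi~\cite{FKNT16} studied this measure on \emph{probabilistic timed game arenas} (PTGAs). In each round both players propose a delay and an action, and the earlier proposal is carried out. Because of this race, the \emph{upper value}, which Min can guarantee, may exceed the \emph{lower value}, which Max can guarantee. The main theorem of~\cite{FKNT16} is that deciding whether either value is at most a given bound is in NEXPTIME $\cap$ co-NEXPTIME.

\subsection{Contribution}

We give a simpler proof of that theorem. We keep the overall plan of~\cite{FKNT16}: iterate the optimality equations from zero, show that delays can be pushed to the boundaries of regions, and solve the resulting finite game. What changes is the invariant of the iteration.

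The invariant in~\cite{FKNT16} is syntactic. The iterates are shown to be \emph{quasi-simple}, that is, built from certain affine functions by minima, maxima and convex combinations. Closure of this class under delays and resets is proved by induction on parse trees. The class is not closed under limits, so the infinite horizon needs a further argument, which approximates the delays by a finite net.

Our invariant is the inequality
\[
 f(\nu)\;\le\; f(\nu')+\max\Bigl\{0,\ \max_{c}\bigl(\nu'(c)-\nu(c)\bigr)\Bigr\}
\]
for clock valuations $\nu,\nu'$ in the closure of one region, where $c$ ranges over the clocks. It says that being behind by at most $r$ on every clock costs at most $r$ in time. A single estimate, \eqref{eq:key} below, shows both that the inequality is preserved by a step and that delays can be pushed to the boundaries. The inequality also passes to limits, so one lemma serves the finite and the infinite horizon alike.

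The proof allows strict and diagonal constraints and infinite values. It needs no assumption of termination or time divergence. It also covers explicitly two cases that~\cite{FKNT16} leaves as analogous: the lower value, and arenas without the property called choice freedom there. No result of~\cite{FKNT16} is used.

\subsection{Related Work}

Asarin and Maler~\cite{AM99} solved non-probabilistic reachability-time games using \emph{simple} functions, which have the form $k$ or $k-\nu(c)$. Jurdzi\'nski and Trivedi~\cite{JT07} reduced these games to a graph whose moves wait until a region boundary. They used the fact that $t\mapsto t+f(\nu+t)$ is non-decreasing for simple $f$. This idea, and the device of pairing a region with a point of its closure (see also~\cite{BBL04}), are taken from those works and from~\cite{FKNT16}.

Quasi-simple functions first appeared in~\cite{KNT10,FKNT10}, for games in which the target is reached almost surely under all strategies. As we recall it, the definition there is analytic: it combines Lipschitz continuity with monotonicity and non-expansiveness along a particular order on valuations. That is the closest precursor of our invariant. The journal version~\cite{FKNT16} reports a significant flaw in the proofs of~\cite{FKNT10} and moves to the syntactic definition. Kwiatkowska, Norman and Parker~\cite{KNP19} later gave a digital clocks reduction for turn-based games with closed, diagonal-free constraints. We know of no proof of the full theorem other than that in~\cite{FKNT16}.

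One-sided inequalities like ours are standard in the theory of monotone, additively homogeneous maps~\cite{CT80,GG04}. The material of Section~\ref{sec:sga} is also standard, and we prove it only to be self-contained.

\subsection{Outline}

Section~\ref{sec:sga} recalls stochastic games and their optimality equations, and Section~\ref{sec:ptga} defines PTGAs. Section~\ref{sec:bra} sets up the finite equations. Section~\ref{sec:main} proves that they give the values, and deduces the theorem.

\section{Stochastic Game Arenas}\label{sec:sga}

\subsection{Strategies and Values}

A \emph{stochastic game arena} has a set $S$ of states, a target $F\subseteq S$, and non-empty sets of moves $A_\Min(s)$ and $A_\Max(s)$ for each state $s$. If Min plays $m$ and Max plays $m'$ in $s$, then a delay $\tau(s,m,m')\ge0$ elapses and the next state is drawn from a finitely supported distribution $p(s,m,m')$. We assume that the delays are bounded.

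A \emph{strategy} maps each finite play, which records the states and both players' moves, to a move of its player in the last state. The payoff $\RT$ is the sum of the delays before the first visit to $F$, or of all delays if $F$ is never visited. With $\mu$ and $\chi$ ranging over the strategies of Min and Max, the upper and lower values are
\[
 \overline{\Val}(s)=\inf_\mu\sup_\chi \Ex^{\mu,\chi}_s(\RT),
 \qquad
 \underline{\Val}(s)=\sup_\chi\inf_\mu \Ex^{\mu,\chi}_s(\RT).
\]

\subsection{Optimality Equations}

For $f:S\to[0,\infty]$ put
\[
 Q_f(s,m,m')=\tau(s,m,m')+\sum_{s'}p(s,m,m')(s')\,f(s').
\]
Here and below, such sums run over the support of the distribution. Define monotone operators by $\overline\Phi f=\underline\Phi f=0$ on $F$ and, for $s\notin F$,
\[
 \overline\Phi f(s)=\inf_m\sup_{m'}Q_f(s,m,m'),
 \qquad
 \underline\Phi f(s)=\sup_{m'}\inf_m Q_f(s,m,m').
\]

\begin{lemma}\label{lem:value}
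Let $(\Val,\Phi)$ be $(\overline{\Val},\overline\Phi)$ or $(\underline{\Val},\underline\Phi)$. If the increasing limit $P=\lim_n\Phi^n0$ satisfies $\Phi P=P$, then $\Val=P$.
\end{lemma}

\begin{proof}
We first show $\Phi^n0\le\Val$ by induction. Suppose that this holds for $f=\Phi^n0$, which is a finite function, and let $s\notin F$ and $\eps>0$. Let Max open with a move $m'$ and then, from the next state $s'$, secure at least $f(s')-\eps$. In the upper case Max does so by answering the remainder of a given $\mu$. In the lower case Max uses a strategy that secures this amount against every $\mu$. Either way the expected payoff is at least $Q_f(s,\mu(s),m')-\eps$. Taking the supremum over $m'$ and the infimum over $\mu$, in the appropriate order, gives $\Val(s)\ge\Phi f(s)-\eps$. Hence $\Val\ge P$.

Conversely, let $P(s)<\infty$ and $\eps>0$. In round $k\ge1$, in a state $s_{k-1}\notin F$, let Min choose $m$ so that
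\[
 Q_P(s_{k-1},m,m')\le P(s_{k-1})+\eps2^{-k}.
\]
Since $\Phi P=P$, in the upper case one $m$ achieves this for all $m'$. In the lower case $\chi$ is given first, and $m$ is chosen for the move $m'$ that $\chi$ prescribes. Stop the play when it reaches $F$, and let $T_k$ be the time elapsed after $k$ rounds. By induction, $\Ex(T_k+P(s_k))\le P(s)+\eps(1-2^{-k})$. Monotone convergence gives $\Ex(\RT)\le P(s)+\eps$, so $\Val\le P$.
\end{proof}

\subsection{Finite Games}

A \emph{min-max system} is an equation $x=G(x)$ over $[0,\infty]^N$ in which each coordinate of $G$ is an explicit expression, built by finite minima and maxima from affine forms $r+\sum_jp_jx_j$. The numbers $r$ and $p_j$ are non-negative rationals, and $\sum_jp_j\le1$. Such a map $G$ is monotone and commutes with increasing limits, so the least solution is $x^*=\lim_nG^n0$. These systems are the optimality equations of finite turn-based stochastic games with non-negative rewards.

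\begin{theorem}[cf.~\cite{Con92,ZP96}]\label{thm:finite}
Given a min-max system, an index $i$ and $B\in\mathbb{Q}$, deciding whether $x^*(i)\le B$ is in $\mathrm{NP}\cap\text{co-}\mathrm{NP}$.
\end{theorem}

This classical fact is also the last step in~\cite{FKNT16}. Since we allow zero rewards and infinite values, Appendix~\ref{app:finite} gives a proof of this exact form.

\section{Probabilistic Timed Game Arenas}\label{sec:ptga}

\subsection{Clocks and Regions}

Let $X$ be a finite non-empty set of clocks. As in~\cite{FKNT16}, clocks are bounded by a positive integer $K$, so a \emph{valuation} is a point $\nu\in[0,K]^X$. The valuation $\nu+t$ adds $t$ to every clock, and $\nu_C$ sets the clocks in $C\subseteq X$ to zero. We write $X_0=X\cup\{0\}$ and put $\nu(0)=0$ for every valuation $\nu$.

A \emph{zone} is a set of valuations defined by a conjunction of constraints $c\bowtie k$ and $c-c'\bowtie k$, where $c,c'\in X$, $k\in\{0,\dots,K\}$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. Two valuations lie in the same \emph{region} if they agree on the sign of $\nu(c)-\nu(c')-k$ for all $c,c'\in X_0$ and $k\in\mathbb{Z}$. We write $[\nu]$ for the region of $\nu$, and $\cl\zeta$ for the closure of a region $\zeta$.

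We use three elementary facts~\cite{AD94}. Zones are unions of regions. The region $\zeta_C=[\nu_C]$ does not depend on the choice of $\nu\in\zeta$. Every region contains a valuation whose coordinates are multiples of $1/(|X|+1)$.

\subsection{Syntax and Semantics}

\begin{definition}[PTGA~\cite{FKNT16}]
A PTGA consists of the clocks $X$, a finite set $L$ of locations, and disjoint finite sets of actions $\Act_\Min$ and $\Act_\Max$. For each location $\ell$ and action $a$ it specifies an invariant zone $\Inv(\ell)$, an enabling zone $E(\ell,a)$, and a rational distribution $\delta[\ell,a]$ on $2^X\times L$.
\end{definition}

A PTGA with target locations $L_F\subseteq L$ defines a stochastic game arena. Its states are the \emph{configurations} $(\ell,\nu)$ with $\nu\in\Inv(\ell)$, and $F$ consists of those with $\ell\in L_F$. A timed action $(t,a)$ with $t\ge0$ is \emph{available} if $\nu+t'\in\Inv(\ell)$ for all $t'\in[0,t]$ and $\nu+t\in E(\ell,a)$. A player's moves are the available timed actions that use that player's actions. A player who has none plays $\bot$, to which we assign the delay $\infty$.

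The move with the smaller delay is performed, and Max wins ties. Performing $(t,a)$ takes time $t$ and leads to $(\ell',(\nu+t)_C)$, where $(C,\ell')$ is drawn from $\delta[\ell,a]$. As in~\cite{FKNT16}, the arena is assumed to be well formed: in each configuration some timed action is available, and available timed actions lead to configurations.

\subsection{The Reachability-Time Problem}

The input is a PTGA, a target $L_F$, a configuration $s$ with rational clock values, and $B\in\mathbb{Q}$. All numbers, including $K$, may be written in binary. The \emph{reachability-time problem} asks whether $\overline{\Val}(s)\le B$, or, in its lower version, whether $\underline{\Val}(s)\le B$.

\section{Boundary Region Abstraction}\label{sec:bra}

\paragraph{Phases.}
Fix a region $\zeta$. For $\nu\in\zeta$, the delays that keep all clocks within the bound form the interval $[0,K-\max_c\nu(c)]$. Cut this interval at all the numbers $k-\nu(c)$ that it contains, where $k\in\{0,\dots,K\}$ and $c\in X_0$. Both endpoints are among the cuts. Number the pieces from left to right as $I_0(\nu),I_1(\nu),\dots$ and call them \emph{phases}. Even phases are single points, and odd phases are the open intervals between them.

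The order of the numbers $k-\nu(c)$, including equalities, depends only on $\zeta$. So the number of phases depends only on $\zeta$, and the left and right endpoints of $I_j(\nu)$ are given by functions
\begin{equation}\label{eq:endpoints}
 t_j^-(\nu),\ t_j^+(\nu)\quad\text{of the form}\quad k-\nu(c),
\end{equation}
where the pairs $(k,c)$ depend only on $\zeta$ and $j$. Also, for $t\in I_j(\nu)$, the region $\zeta_j=[\nu+t]$ depends only on $\zeta$ and $j$. Indeed, a delay does not change the differences between clocks, and $\zeta$ and $j$ determine how $t$ compares with each $k-\nu(c)$.

We use the same formulas \eqref{eq:endpoints} on $\cl\zeta$. If $\nu\in\cl\zeta$ and $t_j^-(\nu)\le t\le t_j^+(\nu)$, then $(\nu,t)$ is a limit of pairs $(\nu',t')$ with $\nu'\in\zeta$ and $t'\in I_j(\nu')$. Hence
\begin{equation}\label{eq:closure}
 t\ge0\qquad\text{and}\qquad(\nu+t)_C\in\cl\bigl((\zeta_j)_C\bigr)\quad\text{for all }C\subseteq X.
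\end{equation}

\paragraph{Abstract states and moves.}
Let $\hS$ be the set of triples $(\ell,\zeta,\nu)$ with $\zeta\subseteq\Inv(\ell)$ and $\nu\in\cl\zeta$. A pair $\alpha=(j,a)$ is an \emph{abstract move} at $(\ell,\zeta)$, belonging to the owner of $a$, if $\zeta_0,\dots,\zeta_j\subseteq\Inv(\ell)$ and $\zeta_j\subseteq E(\ell,a)$. For $\nu\in\zeta$, the available timed actions are exactly the pairs $(t,a)$ with $t\in I_j(\nu)$ for some abstract move $(j,a)$. A player who has no abstract move is given the move $\bot$, whose phase is $\infty$. This cannot happen to both players at once.

Given $f:\hS\to[0,\infty]$ and $\alpha=(j,a)$, define, for $\nu\in\cl\zeta$ and $t_j^-(\nu)\le t\le t_j^+(\nu)$,
\[
 g_\alpha(\nu,t)=t+\sum_{C,\ell'}\delta[\ell,a](C,\ell')\;f\bigl(\ell',(\zeta_j)_C,(\nu+t)_C\bigr).
\]
The arguments of $f$ lie in $\hS$, by \eqref{eq:closure} and well-formedness. The values of playing $\alpha$ at the start and at the end of its phase are
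\[
 g_\alpha^-(\nu)=g_\alpha(\nu,t_j^-(\nu)),\qquad g_\alpha^+(\nu)=g_\alpha(\nu,t_j^+(\nu)).
\]

\begin{definition}[Boundary operators]\label{def:psi}
For an abstract move $\alpha$ of Min in phase $i$ and an abstract move $\beta$ of Max in phase $j$, define functions on $\cl\zeta$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & \overline e_{\alpha\beta} & \underline e_{\alpha\beta}\\ \hline
 i<j & g_\alpha^- & g_\alpha^-\\
 i>j,\ \text{or } i=j \text{ even} & g_\beta^+ & g_\beta^+\\
 i=j \text{ odd} & \max\{g_\alpha^-,g_\beta^-\} & \min\{g_\alpha^-,g_\beta^+\}
\end{array}
\]
Put $\overline\Psi f=\underline\Psi f=0$ at target locations, and elsewhere
\[
 \overline\Psi f(\ell,\zeta,\nu)=\min_\alpha\max_\beta\overline e_{\alpha\beta}(\nu),
 \qquad
 \underline\Psi f(\ell,\zeta,\nu)=\max_\beta\min_\alpha\underline e_{\alpha\beta}(\nu).
\]
\end{definition}

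The last row reflects the fact that, inside an open interval, the player who chooses second decides who wins the race.

\begin{example}
Let $K=1$, and start with $x=0$ in a location with invariant $x<1$. Each player has one action, enabled when $0<x<1$. Min's action reaches the target at once, and Max's reaches it after exactly one further time unit. Both abstract moves are in phase $1$. With $f$ the remaining time, $g_\alpha^-=0$, $g_\beta^-=1$ and $g_\beta^+=2$. The table gives upper value $1$, because Max can match any delay of Min. It gives lower value $0$, because Min can undercut any delay of Max.
\end{example}

For a positive integer $D$, let $\hS_D$ consist of the states in $\hS$ whose clock values are multiples of $1/D$.

\begin{proposition}\label{prop:grid}
Let $\Psi$ be $\overline\Psi$ or $\underline\Psi$. The values of $\Psi f$ on $\hS_D$ depend only on the values of $f$ on $\hS_D$. The equations $f=\Psi f$ on $\hS_D$ form a min-max system, which can be constructed in time exponential in the size of the PTGA and in $\log D$.
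\end{proposition}

\begin{proof}
At a state of $\hS_D$, the delays \eqref{eq:endpoints} are non-negative multiples of $1/D$. Such delays, and resets, keep all clock values multiples of $1/D$. So each $g_\alpha^\pm(\nu)$ is an affine form of the required kind in the values of $f$ on $\hS_D$.

There are at most $(KD+1)^{|X|}$ valuations to consider. There are at most $(K(|X|+1)+1)^{|X|}$ regions, which can be listed through their representatives, and each has at most $2(K+1)(|X|+1)$ phases. Each equation has one table entry per pair of abstract moves.
\end{proof}

\section{Decidability of the Reachability-Time Problem}\label{sec:main}

\begin{theorem}[Main theorem of~\cite{FKNT16}]\label{thm:main}
The reachability-time problem for PTGAs is in $\mathrm{NEXPTIME}\cap\text{co-}\mathrm{NEXPTIME}$, for the upper value and for the lower value.
\end{theorem}

From now on $(\Val,\Phi,\Psi)$ denotes either $(\overline{\Val},\overline\Phi,\overline\Psi)$ or $(\underline{\Val},\underline\Phi,\underline\Psi)$. For $f:\hS\to[0,\infty]$, define a function on configurations by $f^\circ(\ell,\nu)=f(\ell,[\nu],\nu)$. Theorem~\ref{thm:main} follows from the next result.

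\begin{theorem}\label{thm:reduction}
Let $W=\lim_n\Psi^n0$. Then $\Val=W^\circ$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=(\ell,\nu)$, and let $D$ be the product of the denominators in $\nu$. By Proposition~\ref{prop:grid}, the restriction of $W$ to $\hS_D$ is the least solution of a min-max system that can be constructed in exponential time. By Theorem~\ref{thm:reduction}, $\Val(s)$ is its coordinate $(\ell,[\nu],\nu)$. Now apply Theorem~\ref{thm:finite}.
\end{proof}

\subsection{Lag-Bounded Functions}

The \emph{lag} of $\nu$ behind $\nu'$ is
\[
 \lag(\nu,\nu')=\max_{c\in X_0}\bigl(\nu'(c)-\nu(c)\bigr).
\]
It is non-negative, because $0\in X_0$.

\begin{definition}
A function $h:\cl\zeta\to[0,\infty]$ is \emph{lag-bounded} if $h(\nu)\le h(\nu')+\lag(\nu,\nu')$ for all $\nu,\nu'\in\cl\zeta$. A function $f$ on $\hS$ is \emph{regionally lag-bounded} if every $f(\ell,\zeta,\cdot)$ is lag-bounded.
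\end{definition}

Constants are lag-bounded. So are minima, maxima and increasing limits of lag-bounded functions, directly from the definition.

\begin{lemma}\label{lem:key}
Let $f$ be regionally lag-bounded. Then:
\begin{enumerate}
\item[(a)] for each abstract move $\alpha=(j,a)$ and each $\nu\in\cl\zeta$, the map $t\mapsto g_\alpha(\nu,t)$ is non-decreasing and continuous on $[t_j^-(\nu),t_j^+(\nu)]$, possibly with constant value $\infty$;
\item[(b)] $\Psi f$ is regionally lag-bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\nu,t)$ and $(\nu',t')$ be in the domain of $g_\alpha$. For every $C$, the valuations $(\nu+t)_C$ and $(\nu'+t')_C$ lie in the closure of the same region $(\zeta_j)_C$. They agree on the clocks in $C$, and on any other clock $c$ they differ by $\nu'(c)-\nu(c)+t'-t$. So the lag of the first behind the second is at most $\max\{0,\lag(\nu,\nu')+t'-t\}$. Apply the hypothesis on $f$, average over $(C,\ell')$, and add the delays. This gives
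\begin{equation}\label{eq:key}
 g_\alpha(\nu,t)\;\le\;g_\alpha(\nu',t')+\max\{\,t-t',\ \lag(\nu,\nu')\,\}.
\end{equation}
For $\nu=\nu'$ this reads $g_\alpha(\nu,t)\le g_\alpha(\nu,t')+\max\{t-t',0\}$, which proves (a).

For (b), take $t=k-\nu(c)$ and $t'=k-\nu'(c)$ as in \eqref{eq:endpoints}. Then $t-t'=\nu'(c)-\nu(c)\le\lag(\nu,\nu')$. So \eqref{eq:key} says that $g_\alpha^-$ and $g_\alpha^+$ are lag-bounded. The function $\Psi f(\ell,\zeta,\cdot)$ is either zero or is built from such functions by minima and maxima.
\end{proof}

\begin{remark}
It matters that the inequality is one-sided. Non-expansiveness in the maximum norm does not support a direct induction, as noted in~\cite{FKNT16}. For instance, $h(\nu)=\nu(y)$ is non-expansive, but waiting until $x=1$ turns it into $t+h(\nu+t)=2-2\nu(x)+\nu(y)$, which is not.
\end{remark}

\subsection{Correspondence of the PTGA and Its Abstraction}

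\begin{lemma}\label{lem:step}
If $f$ is regionally lag-bounded, then $\Phi(f^\circ)=(\Psi f)^\circ$.
\end{lemma}

\begin{proof}
Both sides vanish on $F$. Fix a configuration $(\ell,\nu)\notin F$, let $\zeta=[\nu]$, and drop $\nu$ from the notation. Choosing a move means choosing an abstract move and a delay in its phase, the only delay for $\bot$ being $\infty$. Suppose that Min chooses $\alpha$ and $t\in I_i$, and Max chooses $\beta$ and $t'\in I_j$. A delay in phase $k$ followed by a reset of $C$ leads into the region $(\zeta_k)_C$ itself. Therefore
\[
 Q_{f^\circ}=\begin{cases}g_\alpha(t)&\text{if }t<t',\\ g_\beta(t')&\text{if }t'\le t.\end{cases}
\]

\emph{Upper value.} Fix $\alpha$, $t$ and $\beta$. By Lemma~\ref{lem:key}(a),
\[
 \sup_{t'\in I_j}Q_{f^\circ}=
 \begin{cases}
  g_\alpha(t)&\text{if }i<j,\\
  g_\beta^+&\text{if }i>j,\text{ or }i=j\text{ is even},\\
  \max\{g_\alpha(t),g_\beta(t)\}&\text{if }i=j\text{ is odd}.
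 \end{cases}
\]
In the last case the phase is open, so Max can either take $t'>t$ or take $t'\le t$, and among the latter delays $t'=t$ is best. Each of these expressions is continuous and non-decreasing in $t$, and so is their maximum over the finitely many $\beta$. The infimum of this maximum over $t\in I_i$ is therefore its value at $t_i^-$, which is $\max_\beta\overline e_{\alpha\beta}$. (If $\alpha=\bot$, only the middle case occurs, and it does not involve $t$.) Minimising over $\alpha$ gives $\overline\Psi f(\ell,\zeta,\nu)$.

\emph{Lower value.} Fix $\beta$, $t'$ and $\alpha$. By Lemma~\ref{lem:key}(a),
\[
 \inf_{t\in I_i}Q_{f^\circ}=
 \begin{cases}
  g_\alpha^-&\text{if }i<j,\\
  g_\beta(t')&\text{if }i>j,\text{ or }i=j\text{ is even},\\
  \min\{g_\alpha^-,g_\beta(t')\}&\text{if }i=j\text{ is odd}.
 \end{cases}
\]
In the last case Min can either take $t\ge t'$ or take $t<t'$ arbitrarily close to $t_i^-$. The minimum of these expressions over $\alpha$ is continuous and non-decreasing in $t'$. Its supremum over $t'\in I_j$ is therefore its value at $t_j^+$, which is $\min_\alpha\underline e_{\alpha\beta}$. (If $\beta=\bot$, only the first case occurs.) Maximising over $\beta$ gives $\underline\Psi f(\ell,\zeta,\nu)$.
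\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
By Lemma~\ref{lem:key}(b), every $\Psi^n0$ is regionally lag-bounded, and hence so is their increasing limit $W$. Applying Lemma~\ref{lem:step} to the iterates gives $\Phi^n0=(\Psi^n0)^\circ$, so $W^\circ=\lim_n\Phi^n0$.

Each value of $\Psi f$ is formed from finitely many values of $f$ by minima, maxima and affine forms with non-negative coefficients. So $\Psi$ commutes with increasing limits, and $\Psi W=W$. Applying Lemma~\ref{lem:step} to $W$ gives $\Phi(W^\circ)=(\Psi W)^\circ=W^\circ$. By Lemma~\ref{lem:value}, $\Val=W^\circ$.
\end{proof}

\section{Conclusions}

The reduction of an expected reachability-time game to a finite game needs only one property of the value functions, namely that they are lag-bounded on each region. Estimate \eqref{eq:key} shows that this property is inductive and that it moves delays to the boundaries. The upper and lower values then differ only in how a race inside an open phase is resolved.

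Nondeterminism is used only to solve the finite game. The recent quasipolynomial algorithms for finite stochastic games~\cite{SF26,OAI26} therefore improve the bound to EXPTIME; see Remark~\ref{rem:exptime}. Nothing above depends on those preprints.

\appendix
\section{Proof of Theorem~\ref{thm:finite}}\label{app:finite}

We use the classical method of discounting~\cite{Con92,ZP96,AM09}. For $0\le\lambda<1$, the map $x\mapsto G(\lambda x)$ is a $\lambda$-contraction of $[0,\infty)^N$ in the maximum norm. Let $x_\lambda$ be its unique fixed point. It is continuous in $\lambda$, since $(1-\lambda)\|x_\lambda-x_{\lambda'}\|\le|\lambda-\lambda'|\,\|x_{\lambda'}\|$. The $n$th iterate of the map from $0$ is non-decreasing in both $n$ and $\lambda$, and it tends to $G^n0$ as $\lambda\uparrow1$. Exchanging the two suprema shows that $x_\lambda\uparrow x^*$ as $\lambda\uparrow1$.

A \emph{selection} $\sigma$ picks one affine form from each coordinate of $G$. It gives a vector $r_\sigma$ and a substochastic matrix $P_\sigma$. For every $\lambda<1$ some selection is \emph{active}, meaning that $x_\lambda=r_\sigma+\lambda P_\sigma x_\lambda$. The matrix $I-\lambda P_\sigma$ is invertible, and for active $\sigma$ Cramer's rule gives
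\[
 (x_\lambda(i)-B)\,\det(I-\lambda P_\sigma)=q_\sigma(\lambda),
\]
where $q_\sigma$ is a polynomial that depends only on $\sigma$, $i$ and $B$.

Write $q_\sigma$ in the variable $u=1-\lambda$ and clear denominators. Expanding the determinants shows that the resulting integer coefficients are bounded in absolute value by $H=2^{\pi(n)}$, where $n$ is the input length and $\pi$ is a fixed polynomial. A non-zero polynomial with such coefficients has no root with $0<u\le1/(H+2)$, because its lowest non-zero term outweighs all the others. Put $\lambda_0=1-1/(H+2)$. Then no non-zero $q_\sigma$ has a root in $[\lambda_0,1)$.

We claim that $x^*(i)\le B$ if and only if $x_{\lambda_0}(i)\le B$. Otherwise $x_{\lambda_0}(i)\le B<x_\lambda(i)$ for some $\lambda\in(\lambda_0,1)$. Let $\lambda_1$ be the last point of $[\lambda_0,\lambda]$ with $x_{\lambda_1}(i)=B$. One of the finitely many selections, say $\sigma$, is active along a sequence in $(\lambda_1,\lambda]$ that tends to $\lambda_1$. Then $q_\sigma$ is non-zero along this sequence, and $q_\sigma(\lambda_1)=0$ by continuity. This contradicts the choice of $\lambda_0$.

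To decide the problem, guess $\sigma$, solve $x=r_\sigma+\lambda_0P_\sigma x$, and check that $x=G(\lambda_0x)$. All of this takes polynomial time. Some guess passes the check, and every guess that passes yields $x_{\lambda_0}$. Comparing $x(i)$ with $B$ therefore certifies either answer. \qed

\begin{remark}\label{rem:exptime}
Let $R>0$ be a rational upper bound on the constants $r$ in $G$. The vector $(1-\lambda_0)x_{\lambda_0}/R$ solves the system whose affine forms are $(1-\lambda_0)r/R+\lambda_0\sum_jp_jy_j$. It thus consists of values of a stopping simple stochastic game with rational probabilities, of size polynomial in that of $G$ and $B$. Soleymani and Farina~\cite{SF26} show that simple stochastic games can be solved exactly in deterministic quasipolynomial time. A quasipolynomial of an exponential is exponential, so their result and Theorem~\ref{thm:reduction} together place the reachability-time problem in EXPTIME.
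\end{remark}

\end{document}
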